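\documentclass[11pt,a4paper]{article}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title{Homoclinic saddle to saddle-focus transitions\\ via one scalar equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Kalia, Kuznetsov and Meijer on the wild 3DL transition, at which a real stable eigenvalue overtakes a complex pair along a curve of homoclinic orbits. In terms of the flight time past the equilibrium, the exact conditions for folds, period-doublings and secondary homoclinic orbits are instances of one scalar equation. All three families of curves then follow from a lemma about a function with a single maximum. No linearisation theorem or non-resonance condition is used. The argument also determines when the period-doubling curves loop around the cusp points.
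\end{abstract}

\section{Introduction}

Consider a family of ODEs
\begin{equation}\label{ode}
\dot u=f(u,\alpha),\qquad u\in\R^4,\quad \alpha\in\R^2,
\end{equation}
where $f$ is smooth ($C^\infty$). An orbit homoclinic to a hyperbolic equilibrium typically persists along a curve in the parameter plane, and the dynamics near it are governed by the \emph{leading} eigenvalues, those closest to the imaginary axis \cite{HS}. If these are real, the orbit generically gives birth to one cycle. If the leading stable eigenvalues are complex and are closer to the axis than the unstable one, infinitely many cycles are present \cite{Sh}. This is the \emph{wild} saddle-focus case.

Along the homoclinic curve, a saddle can turn into a saddle-focus in two simple ways \cite{CK}:
\begin{itemize}
\item[(i)] two real eigenvalues collide and become complex;
\item[(ii)] a real eigenvalue and a complex pair pass each other.
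\end{itemize}
Case (i) goes back to Belyakov \cite{Be}. Case (ii), the \emph{3DL transition}, was analysed by Kalia, Kuznetsov and Meijer \cite{KKM}. Their Theorem 5.1 gives, in the wild case, three infinite families of bifurcation curves:
\begin{enumerate}
\item fold (LP) curves, shaped like horns with a cusp at the tip;
\item period-doubling (PD) curves, which follow the horns and may loop around the cusps;
\item secondary homoclinic curves, shaped like parabolas.
\end{enumerate}
The proof in \cite{KKM} uses Belitskii's $C^1$-linearisation to derive a 3D and a 1D model map. It solves the bifurcation conditions for these models asymptotically, branch by branch, and transfers the results to \eqref{ode}. As the authors point out, detecting codimension 2 points in the true return map needs more derivatives than this linearisation provides. The loops are found numerically.\footnote{We refer to the arXiv text of December 2017. As we recall it, the journal version uses the Ovsyannikov--Shilnikov normal form in place of the linearisation. We have not consulted that version, and claim no priority for applying the normal form to this problem.}

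Here we work with the true return map and never solve for the branches. The three bifurcation conditions all take the form
\[
\cos(\Omega\tau-\theta)-ke^{-\mu_1\tau}+\text{(exponentially small terms)}=0,
\]
where $\tau$ is the flight time and $\mu_1$ measures the gap between the eigenvalues. Near each crest of the cosine, the left side has one maximum in $\tau$, and this maximum crosses zero once as $\mu_1$ increases. The zero set is therefore a `parabola' in the $(\tau,\mu_1)$-plane, and every curve in the theorem is an image of such a parabola.

The ingredients are classical. The use of flight time as a coordinate comes from Shilnikov's and Lin's methods \cite{SSTC,Lin}; see also \cite{GS}. The normal form is a special case of that of Ovsyannikov and Shilnikov \cite{OS}, and we prove it by the invariant manifold device of \cite[Appendix A]{SSTC}. The leading term \eqref{h} below and the leading asymptotics of the tips are due to \cite{KKM}. What we add is the common treatment of the three families and the argument for the loops.

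Section \ref{s:map} constructs the return map, and Section \ref{s:scalar} studies the scalar equation. Section \ref{s:3D} applies it to the three bifurcations. The theorem is stated in Section \ref{s:ode}.

\section{Derivation of the return map}\label{s:map}

\subsection{Assumptions}
At $\alpha=0$ we assume the following.
\begin{itemize}
\item[]\textbf{(A.1)} The origin is an equilibrium with eigenvalues $\delta_0$, $\delta_0\pm i\omega_0$, $\epsilon_0$, where $\delta_0<0<\omega_0$ and $\delta_0+\epsilon_0>0$.
\item[]\textbf{(A.2)} It has a homoclinic orbit $\Gamma_0$.
\item[]\textbf{(A.3)} As $t\to+\infty$, the unit tangent to $\Gamma_0$ retains nonzero components in both the real and the complex stable eigenspace.
\end{itemize}
The genericity conditions (A.4) and (A.5) of \cite{KKM} are stated in Section \ref{s:section}. By (A.1), the saddle index $\nu_0=-\delta_0/\epsilon_0$ lies in $(0,1)$. We fix
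\[
a=\tfrac34\nu_0,\qquad b=\min\{1,2a\},\qquad \kappa=\tfrac12(b-\nu_0)>0 .
\]

We write $F=\cO(w)$ if $F$ \emph{and each of its partial derivatives}, including those in the parameters, is $O(w)$. We write $F\asymp w$ if $F/w$ lies between two positive constants. All constants are uniform in the flight time and the parameters.

Besides calculus, we use only the (strong) stable manifold theorem \cite{HPS,SSTC}; see \cite{Du} for the dependence on parameters. It states the following. \emph{Suppose that a line $\operatorname{Re}\lambda=-d\le0$ misses the spectrum of an equilibrium in a smooth family of vector fields. Then the spectral subspace to the left of this line is tangent to a local invariant manifold, which is smooth jointly in the point and the parameters.}

\subsection{Normal form near the equilibrium}
Choose local coordinates $(x,y)\in\R^3\times\R$ in which the stable and unstable manifolds are $y=0$ and $x=0$, with $\Gamma_0$ leaving along $y>0$. Then $\dot y/y$ is a smooth positive function. We divide the vector field by it, which does not change the orbits. After a linear change of $x$ we have
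\begin{equation}\label{pre}
\dot x=(A+N(x,y))x,\quad \dot y=y,\qquad
A=\begin{pmatrix}-\nu&-\Omega&0\\ \Omega&-\nu&0\\0&0&-\nu-\mu_1\end{pmatrix},
\end{equation}
with $N(0,0)=0$. Everything depends smoothly on $\alpha$, and at $\alpha=0$ we have $\nu=\nu_0$, $\Omega=\omega_0/\epsilon_0$ and $\mu_1=0$. The complex pair leads when $\mu_1>0$.

Adjoin to \eqref{pre} the matrix equation
\[
\dot Q=AQ-Q(A+N).
\]
The enlarged system has the equilibrium $(x,y,Q)=(0,0,I)$. Its additional eigenvalues are differences of eigenvalues of $A$, so at $\alpha=0$ they lie on the imaginary axis. Hence there is a strong stable manifold $\{y=0,\ Q=Q^s(x)\}$ and, reversing time, a strong unstable manifold $\{x=0,\ Q=Q^u(y)\}$.

Put $Q(x,y)=Q^s(x)+Q^u(y)-I$ and $Z=\dot Q-AQ+Q(A+N)$, where the dot is the derivative along \eqref{pre}. By invariance, $Z$ vanishes on $y=0$ and on $x=0$. Moreover, $\frac{d}{dt}(Qx)=A\,Qx+Zx$. Taking $Qx$ as the new $x$, we obtain
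\begin{equation}\label{nf}
\dot x=Ax+y\,q(x,y),\qquad \dot y=y,\qquad q=O(|x|^2),
\end{equation}
with $q$ smooth. After rescaling, \eqref{nf} holds for $|x|,|y|\le1$, with $\|q_x\|\le0.1\nu_0$. We restrict $\alpha$ to a compact neighbourhood of $0$ on which $\min\{\nu,\nu+\mu_1\}\ge0.9\nu_0$ and $\nu<b-\kappa$. In particular, $e^{At}=\cO(e^{-at})$ for $t\ge0$.

\subsection{Passage near the equilibrium}
The orbit starting at $(x^0,e^{-\tau})$, where $|x^0|<1$, has $y(t)=e^{t-\tau}$. It reaches $y=1$ after the \emph{flight time} $\tau$. We claim that $x(t)=\cO(e^{-at})$ for $0\le t\le\tau$, as a function of $(t,\tau,x^0,\alpha)$.

Indeed, the $x$-equation and its linearisation contract the Euclidean norm at a rate of at least $0.8\nu_0>a$. This bounds $x$ itself. A derivative $v$ of $x$ with respect to $(\tau,x^0,\alpha)$ has a bounded initial value and solves $\dot v=(A+yq_x)v+w$. Each term of $w$ is a bounded multiple of $x$ or of a derivative of $x$ of lower order. By induction $w=O(e^{-at})$, and hence $v=O(e^{-at})$. Derivatives in $t$ are read off from the equation. This proves the claim.

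Since $q$ vanishes to second order in $x$, we get $yq=\cO(e^{t-\tau-2at})$ along the orbit. Variation of constants now gives
\begin{equation}\label{local}
x(t)-e^{At}x^0=\int_0^te^{A(t-r)}(yq)(r)\,dr=\cO(e^{t-\tau-2at}),
\end{equation}
because $\int_0^te^{-a(t-r)}e^{(1-2a)r}\,dr\le e^{(1-2a)t}/(1-a)$. This error is $O(e^{-\kappa\tau}e^{-\nu t})$. So if $(x^0_1,x^0_2)$ is bounded away from zero, the orbit makes $\Omega\tau/2\pi+o(1)$ turns in the $(x_1,x_2)$-plane.

\subsection{Introducing the cross-section}\label{s:section}
Let $\Sigma$ be a small ball around $x=0$ in $\{y=1\}$. Fix $T$ such that, at $\alpha=0$, the time-$T$ map of \eqref{ode} carries $(0,1)$ along $\Gamma_0$ into $\{y=0,\ |x|<1\}$. For small $\alpha$, write this map on $\Sigma$ as
\[
(x,1)\mapsto\bigl(X(x,\alpha),Y(x,\alpha)\bigr),
\]
and let $\mu_2=Y(0,\alpha)$ be the splitting parameter.
\begin{itemize}
\item[]\textbf{(A.4)} The map $\alpha\mapsto\mu=(\mu_1,\mu_2)$ is a local diffeomorphism at $0$.
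\end{itemize}
We use $\mu$ as the parameter, with $|\mu_1|,|\mu_2|\le\eta$ for a fixed small $\eta$. The primary homoclinic curve $Hom^{(1)}$ is $\mu_2=0$. By \eqref{local}, the return map on $\Sigma\cap\{Y>0\}$ is
\begin{equation}\label{Pi}
\Pi(x)=G(x,\tau,\mu),\qquad e^{-\tau}=Y(x,\mu),\qquad G=e^{A\tau}X(x,\mu)+\cO(e^{-2a\tau}).
\end{equation}

Let $\xi$, $L$ and $c$ be the values of $X$, $X_x$ and $Y_x$ at $x=0$, $\mu_2=0$. From now on $A$, $\nu$ and $\Omega$ are also taken at $\mu_2=0$, so that all these quantities are functions of $\mu_1$. Define
\begin{equation}\label{h}
h(\tau,\mu_1)=c\,e^{A\tau}\xi=e^{-\nu\tau}\bigl[C_1\sin(\Omega\tau+\phi)+C_2e^{-\mu_1\tau}\bigr],
\end{equation}
where $C_1=|(c_1,c_2)|\,|(\xi_1,\xi_2)|$ and $C_2=c_3\xi_3$. The flow on $y=0$ is linear, so (A.3) says that $(\xi_1,\xi_2)\ne0$ and $\xi_3\ne0$. We require the same of $c$.
\begin{itemize}
\item[]\textbf{(A.5)} $C_1C_2\ne0$ at $\mu=0$.
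\end{itemize}
This is generic: any small change of $c$ and $L$ can be produced by perturbing $f$ in a flow box around the unstable separatrix, without moving the separatrix. We shrink $\eta$ so that $C_1C_2\neq0$ throughout, and put $\chi=\operatorname{sign}C_2$.

\section{Analysis of the scalar equation}\label{s:scalar}

Let $\Omega>0$, $k>0$ and $\theta$ be smooth functions of $\mu_1\in[-\eta,\eta]$. We study the zeros of any function of the form
\begin{equation}\label{g}
g(\tau,\mu_1)=\cos(\Omega\tau-\theta)-ke^{-\mu_1\tau}+\cO(e^{-\kappa\tau}).
\end{equation}
For a large integer $n$, set
\[
t_n=(2\pi n+\theta)/\Omega,\qquad s=\Omega(\tau-t_n),\qquad p=ke^{-\mu_1t_n}.
\]
We call the region $|s|\le2$, $|\mu_1|\le\eta$ the \emph{$n$-th window}. In it $\tau\asymp n$.

\subsection{Asymptotics}
Choose $K$, independent of $n$, such that in the window $ke^{-\mu_1\tau}\ge2$ for $\mu_1\le-K/n$ and $ke^{-\mu_1\tau}\le\frac12$ for $\mu_1\ge K/n$. For $\mu_1\le-K/n$ we have $g<0$. For $\mu_1\ge-K/n$ we have $\mu_1e^{-\mu_1\tau}=O(1/n)$, and so
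\begin{equation}\label{cos}
g=\cos s-p+O(1/n)\qquad\text{in the $C^2$-norm with respect to $s$.}
\end{equation}
Thus $g<0$ at $s=\pm2$, and $g$ has exactly one critical point $s_*$ in $[-2,2]$. It is a nondegenerate maximum, with
\begin{equation}\label{uni}
s_*=O(1/n),\qquad g_s\asymp s_*-s .
\end{equation}

The maximal value $g_*(\mu_1)=1-p+O(1/n)$ is negative at $\mu_1=-K/n$ and exceeds $\frac13$ for $\mu_1\ge K/n$. In between,
\[
g_*'=g_{\mu_1}\big|_{s=s_*}=\tau ke^{-\mu_1\tau}+O(1)\asymp n,
\]
since the cosine contributes $O(\tau\sin s_*)=O(1)$. Therefore $g_*$ has exactly one zero $m_n$, and $g_*\asymp\min\{1,n(\mu_1-m_n)\}$ to the right of it. At $m_n$ we have $p=1+O(1/n)$, which gives
\begin{equation}\label{tip}
m_n=\frac{\Omega(0)\ln k(0)}{2\pi n}+O(n^{-2}).
\end{equation}

For $\mu_1>m_n$, the function $g$ has exactly two zeros $s_-<s_*<s_+$. Integrating \eqref{uni}, directly and by parts, we find
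\[
g_*\asymp(s_\pm-s_*)^2,\qquad
\int_{s_-}^{s_+}g\,ds=\int_{s_-}^{s_+}(s_*-s)g_s\,ds\asymp(s_+-s_-)^3 .
\]

\subsection{Summarizing lemma}
In terms of $\tau$, we have proved the following.

\begin{lemma}\label{lem}
For large $n$, the zeros of $g$ in the $n$-th window form one smooth curve. It consists of a tip $(\tau_n,m_n)$ satisfying \eqref{tip} and two graphs $\tau_-(\mu_1)<\tau_+(\mu_1)$ over $m_n<\mu_1\le\eta$. In the window, $g>0$ exactly between these graphs. Let $\ell=\tau_+-\tau_-$, with $\ell=0$ at the tip. Then:
\begin{enumerate}
\item[(a)] at the tip, $g_\tau=0$ and $g_{\tau\tau}<0<g_{\mu_1}$, while on the graphs $|g_\tau|\asymp\ell$;
\item[(b)] $\ell^2\asymp\min\{1,n(\mu_1-m_n)\}$ and $\int_{\tau_-}^{\tau_+}g\,d\tau\asymp\ell^3$;
\item[(c)] $\cos s=p+O(1/n)$ on the curve, and $s=O(\ell+1/n)$ for $\tau_-\le\tau\le\tau_+$.
\end{enumerate}
\end{lemma}

\section{Analysing the 3D return map}\label{s:3D}

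\subsection{Cycles and their multipliers}
Cycles with one global excursion are the fixed points of $\Pi$. Write $Y=\mu_2+\tilde c(x,\mu)x$, so that $\tilde c=c$ at $x=0$, $\mu_2=0$. The fixed point equations become
\[
x=G(x,\tau,\mu),\qquad \mu_2=e^{-\tau}-\tilde c(x,\mu)\,G(x,\tau,\mu).
\]
The right sides are $\cO(e^{-a\tau})$. For large $\tau$ they therefore define a contraction in $(x,\mu_2)$. Its fixed point is smooth in $(\tau,\mu_1)$, and implicit differentiation shows that it is $\cO(e^{-a\tau})$. Replacing $(x,\mu_2)$ by zero on the right thus causes an error $\cO(e^{-2a\tau})$. Hence a cycle with flight time $\tau$ exists, and is then unique, exactly when
\begin{equation}\label{M}
\mu_2=M(\tau,\mu_1),\qquad\text{where}\quad M=-h+\cO(e^{-b\tau}).
\end{equation}

By \eqref{Pi}, the Jacobian $\Pi'=G_x-e^\tau G_\tau Y_x$ is a rank-one perturbation of the small matrix $G_x$. So for $\lambda=\pm1$,
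\[
\det(\lambda I-\Pi')=e^\tau\det(\lambda I-G_x)\,E_\lambda,\qquad
E_\lambda=e^{-\tau}+Y_x(\lambda I-G_x)^{-1}G_\tau ,
\]
and $\lambda$ is a multiplier if and only if $E_\lambda=0$. Differentiate the identities $x=G$ and $Y=e^{-\tau}$ in $\tau$ along the family of cycles, and eliminate $x_\tau$. This gives
\[
E_1=-JM_\tau,\qquad J=Y_{\mu_2}+Y_x(I-G_x)^{-1}G_{\mu_2}=1+\cO(e^{-a\tau}).
\]
Consequently $E_{-1}=J(M_\tau+D)$, where
\begin{equation}\label{D}
D=\frac{E_1+E_{-1}}{J}=\frac2J\Bigl[e^{-\tau}+Y_xG_x(I-G_x^2)^{-1}G_\tau\Bigr]=\cO(e^{-b\tau}).
\end{equation}
The exact LP condition is therefore $M_\tau=0$, and the exact PD condition is $M_\tau+D=0$.

Differentiating \eqref{h}, we get, for a suitable phase $\theta$,
\[
\chi h_\tau=\rho e^{-\nu\tau}\bigl[\cos(\Omega\tau-\theta)-ke^{-\mu_1\tau}\bigr],\qquad
\rho=C_1\sqrt{\nu^2+\Omega^2},\qquad k=\frac{(\nu+\mu_1)|C_2|}{\rho}.
\]
Put $U=-\chi M$, and define $g^{LP}$ and $g^{PD}$ by
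\begin{equation}\label{U}
U_\tau=\rho e^{-\nu\tau}g^{LP}=\rho e^{-\nu\tau}g^{PD}+\chi D .
\end{equation}
The two conditions now read $g^{LP}=0$ and $g^{PD}=0$. By \eqref{M} and \eqref{D}, both functions have the form \eqref{g}, with the same $\Omega$, $k$ and $\theta$. We define $LP_n^{(1)}$ and $PD_n^{(1)}$ as the images of their zero curves in the $n$-th window under the map
\[
(\tau,\mu_1)\mapsto\bigl(\mu_1,M(\tau,\mu_1)\bigr).
\]
Each image consists of two graphs over $\mu_1$. The signed distance between them is
\[
\Delta(\mu_1)=U(\tau_+,\mu_1)-U(\tau_-,\mu_1)=\int_{\tau_-}^{\tau_+}U_\tau\,d\tau .
\]

\subsection{LP horns and cusp points}\label{s:LP}
For $g^{LP}$, formula \eqref{U} and Lemma \ref{lem}(b) give
\begin{equation}\label{width}
\Delta\asymp e^{-\nu t_n}\min\{1,n(\mu_1-m_n^{LP})\}^{3/2}.
\end{equation}
So the two branches meet only at the image $CP_n^{(1)}$ of the tip, and they form a horn. By Lemma \ref{lem}(a), $M_{\tau\tau}\ne0$ on the branches, so two cycles merge there. At the tip,
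\[
M_\tau=M_{\tau\tau}=0,\qquad M_{\tau\tau\tau}\ne0,\qquad M_{\tau\mu_1}\ne0 .
\]
These are the conditions for a nondegenerate, transversally unfolded cusp of equation \eqref{M}. Since $M_\tau$ has at most two zeros in the window for each $\mu_1$, all cycles in the window are isolated.

\subsection{PD curves}\label{s:PD}
Since $\Omega$, $k$ and $\theta$ are the same for $g^{PD}$ and $g^{LP}$, the asymptotic formulas \eqref{tip}, \eqref{M} and Lemma \ref{lem}(c) are the same for $PD_n^{(1)}$ and $LP_n^{(1)}$.

More precisely, fix $d>0$ and let $\mu_1\ge m_n^{LP}+d/n$. Then $|g^{LP}_\tau|\asymp1$ at both zeros of $g^{LP}$, while $g^{PD}-g^{LP}=\cO(e^{-\kappa\tau})$. The zeros of the two functions thus differ by $O(e^{-\kappa t_n})$. The corresponding values of $\mu_2$ differ by $O(e^{-(\nu+\kappa)t_n})$, an exponentially small fraction of the width \eqref{width} of the horn.

\subsection{Spring and saddle areas}\label{s:loop}
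It remains to see whether the two PD branches cross. Here $\tau_\pm$, $\ell$ and $\Delta$ refer to $g^{PD}$. By \eqref{U},
\begin{equation}\label{gap}
\Delta=\int_{\tau_-}^{\tau_+}\rho e^{-\nu\tau}g^{PD}\,d\tau+\int_{\tau_-}^{\tau_+}\chi D\,d\tau .
\end{equation}
The first integral is $\asymp e^{-\nu t_n}\ell^3$ and the second is $O(e^{-bt_n}\ell)$. Therefore
\begin{equation}\label{small}
\Delta\le0\quad\Longrightarrow\quad n(\mu_1-m_n^{PD})\asymp\ell^2=O(e^{-\kappa t_n}).
\end{equation}

We need the sign of $D$ only at the two tips and on the intervals $[\tau_-,\tau_+]$ with $\Delta\le0$. By \eqref{small} and Lemma \ref{lem}(c), at all these points $s\to0$ and $p\to1$, uniformly as $n\to\infty$. Hence $\mu_1\tau\to\ln k(0)$ and $e^{\nu\tau}e^{A\tau}\to P$, where $P$ rotates $(x_1,x_2)$ through $\theta(0)$ and divides $x_3$ by $k(0)$. By \eqref{Pi}, the bracket in \eqref{D} equals
\[
e^{-\tau}+c\,e^{A\tau}LAe^{A\tau}\xi+O(e^{-3a\tau}).
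\]
Since $3a>2\nu_0$, at these points
\begin{equation}\label{limit}
\tfrac12e^{2\nu\tau}D\to S:=(cPLAP\xi)\big|_{\mu=0}+
\begin{cases}
0,&\nu_0<\frac12,\\
k(0)^{2\nu'(0)},&\nu_0=\frac12,\\
+\infty,&\nu_0>\frac12.
\end{cases}
\end{equation}
The last term is the limit of $e^{(2\nu-1)\tau}$. In this subsection only, we use one more genericity condition.
\begin{itemize}
\item[]\textbf{(A.6)} $S\ne0$.
\end{itemize}
It is automatic for $\nu_0>\frac12$. Otherwise it excludes one hyperplane of matrices $L$, because $cP\ne0$ and $AP\xi\ne0$.

Under (A.6), the curve $PD_n^{(1)}$ is immersed for large $n$. Indeed, its branches are graphs, and its tangent at the tip is $(0,M_\tau)=(0,-D)\ne0$. There are two cases.

\medskip\noindent\emph{Case $\chi S>0$.} If $\Delta\le0$ for some $\mu_1>m_n^{PD}$, then both integrals in \eqref{gap} are positive by \eqref{limit}, a contradiction. So the branches do not cross, and $PD_n^{(1)}$ is a smooth simple curve.

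\medskip\noindent\emph{Case $\chi S<0$.} At the tip $(\tau_n^{LP},m_n^{LP})$ we have $g^{LP}=0$ and $\chi D<0$, so $g^{PD}>0$ by \eqref{U}. Thus $m_n^{PD}<m_n^{LP}$, and $\tau_-<\tau_n^{LP}<\tau_+$ at $\mu_1=m_n^{LP}$.

For $\mu_1\le m_n^{LP}$, the function $g^{LP}$ is negative except at its tip, so $U$ is strictly decreasing in $\tau$. It follows that $\Delta<0$ on $(m_n^{PD},m_n^{LP}]$ and that $CP_n^{(1)}$ lies strictly between the two PD branches. By \eqref{small}, $\Delta$ has a first zero beyond $m_n^{LP}$, exponentially close to $m_n^{PD}$. There the branches meet and close an exponentially small loop around $CP_n^{(1)}$.

\medskip
Both cases occur. For $\nu_0>\frac12$ the sign of $C_2$ decides between them. Inserting a half-turn about the $x_1$-axis in a flow box around the separatrix replaces $c$ by $(c_1,-c_2,-c_3)$. This reverses the sign of $C_2$ and preserves (A.1)--(A.5).

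\subsection{Secondary homoclinic orbits}\label{s:hom}
For $\mu_2=e^{-\tau}>0$, the unstable separatrix returns to $\Sigma$ at the point $G(0,\tau,\mu)$. It lands on the local stable manifold after its second global excursion exactly when
\[
0=Y\bigl(G(0,\tau,\mu),\mu\bigr)=e^{-\tau}+\tilde c\,G=h(\tau,\mu_1)+\cO(e^{-b\tau}).
\]
After multiplication by $-\chi e^{\nu\tau}/C_1$, the right side has the form \eqref{g}, now with $k=|C_2|/C_1$ and another phase. Let $Hom_n^{(2)}$ be the image of its zero curve in the $n$-th window under the diffeomorphism $(\tau,\mu_1)\mapsto(\mu_1,e^{-\tau})$. By Lemma \ref{lem}(a), this is a smooth curve made of two disjoint graphs over $\mu_1$, joined at a quadratic turning point.

\section{Interpretation for the original ODE system}\label{s:ode}

We can now state Theorem 5.1 of \cite{KKM}, with its genericity conditions made explicit.

\begin{theorem}
Let the smooth system \eqref{ode} satisfy {\rm(A.1)--(A.3)} and the genericity conditions {\rm(A.4)} and {\rm(A.5)}. Then its bifurcation set near $\alpha=0$ contains the primary homoclinic curve $Hom^{(1)}$ and, for every large $n$, the following curves.
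\begin{enumerate}
\item[(i)] A fold curve $LP_n^{(1)}$, carrying limit cycles with multiplier $+1$ that make one global excursion and $n+O(1)$ turns near the equilibrium. It is a horn whose two branches meet at a cusp point $CP_n^{(1)}$.
\item[(ii)] A period-doubling curve $PD_n^{(1)}$, carrying limit cycles of the same kind with multiplier $-1$. Away from $CP_n^{(1)}$ it has the same asymptotics as $LP_n^{(1)}$. Generically, namely under {\rm(A.6)}, either it is a smooth simple curve, or it intersects itself and forms an exponentially small loop around $CP_n^{(1)}$. The first alternative holds if $C_2S>0$ and the second if $C_2S<0$.
\item[(iii)] A secondary homoclinic curve $Hom_n^{(2)}$, carrying homoclinic orbits that make two global excursions, with $n+O(1)$ turns near the equilibrium in between. It is a `parabola' with one quadratic turning point.
\end{enumerate}
Each of the three families contains infinitely many distinct curves and accumulates on the saddle-focus part of $Hom^{(1)}$. The cusp points and the turning points converge to $\alpha=0$.
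\end{theorem}

\begin{proof}
The curves and their shapes were obtained in Sections \ref{s:LP}--\ref{s:hom}. The number of turns follows from \eqref{local}, since $\Omega\tau=2\pi n+O(1)$ in the $n$-th window.

Each curve projects onto an interval $[m_n,\eta]$ of the $\mu_1$-axis, where $m_n\to0$ by \eqref{tip}. Along it $\mu_2=O(e^{-at_n})$, which tends to zero uniformly. So the tips converge to $\mu=0$, and the curves converge in the Hausdorff metric to $[0,\eta]\times\{0\}$. This segment is the closure of the saddle-focus part of $Hom^{(1)}$. No curve coincides with the segment, since its two branches differ at $\mu_1=\eta$. Hence each family contains infinitely many distinct curves.
\end{proof}

\section{Discussion}

The wildness condition $\nu_0<1$ makes the term $e^{-\tau}$ part of the remainder. What is left is the single function $h=c\,e^{A\tau}\xi$. Its zeros give the secondary homoclinic orbits, and its critical points in $\tau$ give the folds and period-doublings. The parameter called $\mu_1$ in \cite{KKM} is our $\mu_1/\Omega$. With this conversion, the two values of $k$ in \eqref{tip} reproduce the $\mu_1$-coordinates of the cusps and turning points found there.

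The two shapes in part (ii) are the \emph{saddle area} and the \emph{spring area} of Mira and coworkers \cite{CM}. They are familiar from the two signs of the cubic map near a cubic homoclinic tangency; see \cite{GLT} and the references there. The condition selecting between them was left open in \cite{KKM}. By \eqref{limit}, it is the sign of $C_2$ when $\nu_0>\frac12$. For $\nu_0\le\frac12$ it also involves the matrix $L$, which a one-dimensional model map does not contain. This is consistent with the disagreement between the 1D and 3D models observed in \cite{KKM} at saddle index $\frac12$.

As in \cite{KKM}, the LP and PD curves are defined by their critical multipliers. The generalized period-doubling points, strong resonances and torus bifurcations computed there are not part of the theorem, and we make no claim about them.

\end{document}
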